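\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cantor}{2^\omega}
\newcommand{\DT}{\mathcal D_T}
\newcommand{\leT}{\le_T}
\newcommand{\geT}{\ge_T}
\newcommand{\degT}[1]{[#1]_T}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ACR}{\mathsf{AC}_{\omega}(\R)}
\newcommand{\DCR}{\mathsf{DC}_{\R}}
\newcommand{\PSP}{\mathsf{PSP}_{\R}}
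\newcommand{\CU}{\mathsf{CU}}

\title{Order-preserving maps of the Turing degrees:\\
three branches and two generic reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yu's form of the
Lutz--Siskind theorem: under countable choice for reals, the perfect-set
property, and continuous uniformization on a comeager set, an
order-preserving map of the Turing degrees is constant on a cone or above
the identity on a cone. Cofinality of the range comes from a single
recursion, in which three branches of a perfect tree take turns leaving
known paths. Domination of the identity then comes from writing a real as
a sum of two generic reals.
\end{abstract}

\section{Introduction and main statement}\label{sec:introduction}

Reals are elements of $\Cantor$. The Turing degrees form an upper
semilattice $\DT$ with join $\vee$, and $\degT{X}$ is the degree of $X$.
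A \emph{cone} is a set $\{\mathbf d:\mathbf d\geT\mathbf a\}$, and a set
of degrees meeting all cones is \emph{cofinal}. We study maps
$\varphi:\DT\to\DT$ that are \emph{order preserving}, meaning that
$\varphi(\mathbf c)\leT\varphi(\mathbf d)$ whenever
$\mathbf c\leT\mathbf d$. Such a map is \emph{above the identity} on a
cone when $\mathbf d\leT\varphi(\mathbf d)$ for all $\mathbf d$ in that
cone. We abbreviate $\varphi(\degT{X})$ to $\varphi(X)$ and
$\degT{X}\leT\mathbf d$ to $X\leT\mathbf d$.

Lutz and Siskind \cite{LS} proved Part~I of Martin's conjecture for
order-preserving functions, assuming $\mathsf{AD}+\DCR$. Yu \cite{Yu}
obtained the same dichotomy for maps defined on $\DT$ itself, with
determinacy replaced by the following three principles.

\begin{definition}\label{def:principles}
\leavevmode
\begin{enumerate}[label=(\roman*)]
 \item $\ACR$: each sequence of nonempty sets of reals has a choice
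 function.
 \item $\PSP$: each set of reals is countable or has a nonempty perfect
 subset.
 \item $\CU$: if all sections $\{U:S(Z,U)\}$ of a relation
 $S\subseteq\Cantor\times\Cantor$ are nonempty, then some continuous map
 $g:G\to\Cantor$, defined on a comeager $G_\delta$ set $G$, satisfies
 $S(Z,g(Z))$ for all $Z\in G$.
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[Yu {\cite[Theorem~1.2]{Yu}}]\label{thm:main}
Assume $\ZF+\ACR+\PSP+\CU$. Let $\varphi:\DT\to\DT$ be order preserving
and constant on no cone. Then there are degrees
$\mathbf k\leT\mathbf b$ such that:
\begin{enumerate}[label=(\roman*)]
 \item $\mathbf d\leT\mathbf k\vee\varphi(\mathbf d)$ for all
 $\mathbf d\geT\mathbf k$;
 \item $\varphi$ has cofinal range;
 \item $\{X\in\Cantor:\varphi(\mathbf a\vee\degT{X})=\mathbf v\}$ is at
 most countable, for all $\mathbf a\geT\mathbf k$ and all $\mathbf v$;
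 \item $\mathbf d\leT\varphi(\mathbf d)$ for all $\mathbf d\geT\mathbf b$.
\end{enumerate}
In particular, each order-preserving map of $\DT$ is constant on a cone
or above the identity on a cone.
\end{theorem}

As in \cite{LS}, the proof has two steps: the range is cofinal, and
cofinality implies (iv).

The first step requires coding an arbitrary real into finitely many
points of a perfect set $P$. The difficulty is that the available oracle
computes each point of a countable subset of $P$, but need not compute a
list of these points. Groszek and Slaman \cite[Lemma~2.2]{GS} coded with
two points when such a list, possibly with extra entries, is given. Lutz
and Siskind \cite[Theorem~4.3]{LS} dispensed with the list by a more
elaborate coding into four points. Yu instead manufactures a list, by
applying the Groszek--Slaman lemma to get a relatively high oracle and
then using theorems of Martin and Jockusch on high degrees; he finishes
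with a second application of the lemma. We replace all of this by one
recursion with a single kind of step (Theorem~\ref{thm:three}). It
produces numbers $n_0<n_1<\cdots$, and each $n_k$ is used three times: as
the location of a bit, as the length needed to identify one program, and
as the time needed to identify another.

For the second step, Yu follows an argument associated with Kihara
\cite[Section~4.3]{LS}. He parametrizes a perfect set of outputs, inverts
the parametrization, and then removes the code of the inverse. We apply
$\CU$ only after cofinality is known. This gives (iv) directly, with
nothing to invert or remove, and (i) and (iii) follow with
$\mathbf k=\mathbf b$.

Several ideas below are borrowed. Coding a bit by the direction in which
a branch leaves a known path is due to Groszek and Slaman. Recovering an
index for the next path from bounds sent by the other branches is due to
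Lutz and Siskind; a related coding with three reals, whose decoder can
test programs for totality, appears in Lutz \cite{Lutz}. Writing a real
as a sum of two generic reals is folklore; compare Jockusch and Posner
\cite{JP}. Our contribution is the cyclic recursion and the shorter
route through the second step. Steifer \cite{Steifer} has recently given
a different, probabilistic, cofinality argument. It concerns
countable-to-one Borel maps on the reals, which the hypotheses of
Theorem~\ref{thm:main} do not directly supply.

Sections~\ref{sec:range}--\ref{sec:main-proof} contain the whole proof.
They quote no result beyond the Baire category theorem for $\Cantor$.
Section~\ref{sec:applications} records the applications.

\section{Controlling the range}\label{sec:range}

This section assumes $\ZF+\ACR$. Upper bounds of sets of reals always
refer to $\leT$, and no uniformity of the reductions is implied.

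\begin{definition}
For a map $\varphi:\DT\to\DT$, let
\[
 I_\varphi=\{Y\in\Cantor:Y\leT\varphi(X)\text{ for some }X\in\Cantor\}.
\]
\end{definition}

\begin{lemma}[Countable upper bounds]\label{lem:range}
Let $\varphi$ be order preserving.
\begin{enumerate}[label=(\roman*)]
 \item Each countable subset of $I_\varphi$ has an upper bound in
 $I_\varphi$.
 \item If $I_\varphi$ is countable, then $\varphi$ is constant on a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $Y_0,Y_1,\ldots\in I_\varphi$, use $\ACR$ to pick reals $X_n$
with $Y_n\leT\varphi(X_n)$. Any real of degree $\varphi(\bigoplus_nX_n)$
lies in $I_\varphi$ and computes each $Y_n$.

(ii) By (i), there is $X$ such that $\varphi(X)$ bounds all of
$I_\varphi$, and hence all values of $\varphi$. For
$\mathbf d\geT\degT{X}$ we get
$\varphi(X)\leT\varphi(\mathbf d)\leT\varphi(X)$.
\end{proof}

\section{Cofinality from three branches}\label{sec:cofinality}

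This section needs only $\ZF$. Let $(\Phi_e)_{e\in\omega}$ be the usual
list of oracle programs. For distinct reals $A$ and $D$, let
$\Delta(A,D)$ be the least $n$ with $A(n)\ne D(n)$.

\begin{definition}
A set $B\subseteq\Cantor$ is \emph{two-sided} if, for all $A\in B$,
$i\in\{0,1\}$ and $m\in\omega$, there is $D\in B\setminus\{A\}$ with
$\Delta(A,D)>m$ and $D(\Delta(A,D))=i$.
\end{definition}

\begin{lemma}[Alternating branches]\label{lem:two-sided}
Each nonempty perfect set $P\subseteq\Cantor$ has a nonempty countable
two-sided subset.
\end{lemma}

\begin{proof}
Let $T$ be the tree of finite initial segments of members of $P$. For
$\sigma\in T$, let $H_\sigma\in P$ be the branch through $\sigma$ that
turns $0,1,0,1,\ldots$ at the successive splitting nodes it meets from
$\sigma$ on. Given $\sigma$ and $i$, there are arbitrarily large $n$ such
that $H_\sigma\res n$ splits and $H_\sigma(n)\ne i$. For such $n$ and
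$\tau=(H_\sigma\res n)^\frown i$, we have $\Delta(H_\sigma,H_\tau)=n$ and
$H_\tau(n)=i$. So $\{H_\sigma:\sigma\in T\}$ is two-sided.
\end{proof}

\begin{theorem}[Three branches]\label{thm:three}
Let $B\subseteq\Cantor$ be nonempty and two-sided, and let $C$ compute
each member of $B$. For each real $Y$ there are $X_0,X_1,X_2$ in the
closure of $B$ such that
\[
 Y\leT C\oplus X_0\oplus X_1\oplus X_2.
\]
\end{theorem}

\begin{proof}
Say that $e$ \emph{prints} a string $\tau$ (in time $s$) if, for each
$m<|\tau|$, the computation $\Phi_e^C(m)$ halts (within $s$ steps) with
value $\tau(m)$. For $A\in B$, let $e(A)$ be the least $e$ with
$\Phi_e^C=A$. Each smaller index diverges or differs from $A$ at some
input, so there is a least length $\ell(A)$ such that no $e<e(A)$ prints
$A\res\ell(A)$. Let $t(A,n)$ be the least time in which $e(A)$ prints
$A\res n$. Then, whenever $n\ge\ell(A)$ and $s\ge t(A,n)$,
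\begin{equation}\label{eq:identify}
 e(A)\text{ is the least index that prints }A\res n\text{ in time }s.
\end{equation}

\smallskip\noindent\emph{Coding.}
Fix $A_0=A_1=A_2\in B$ and put $n_{-1}=0$. Suppose that
$A_k,A_{k+1},A_{k+2}$ and $n_{k-1}$ are defined. Since $B$ is two-sided,
there is $A_{k+3}\in B\setminus\{A_k\}$ such that
$n_k=\Delta(A_k,A_{k+3})$ satisfies
\begin{equation}\label{eq:step}
 A_{k+3}(n_k)=Y(k),\qquad
 n_k>\max\{n_{k-1},\ \ell(A_{k+2}),\ t(A_{k+1},n_{k-1})\}.
\end{equation}
Take the one with $e(A_{k+3})$ least.

As the $n_k$ increase, the reals $A_k,A_{k+3},A_{k+6},\ldots$ agree below
$n_k$ and converge to a point $X_k$ in the closure of $B$. Thus
$X_k\res n_k=A_k\res n_k$. Since $X_{k+3}=X_k$, there are only the three
limits $X_0,X_1,X_2$. Moreover, $X_k$ agrees with $A_{k+3}$ below
$n_{k+3}$, and so at $n_k$. Hence
\begin{equation}\label{eq:read}
 n_k=\Delta(A_k,X_k),\qquad Y(k)=X_k(n_k).
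\end{equation}

\smallskip\noindent\emph{Decoding.}
With oracle $C\oplus X_0\oplus X_1\oplus X_2$ we compute the sequence
$(e(A_k))_{k\in\omega}$, starting from the two numbers $e(A_0)$ and
$e(A_1)$. Suppose that $e(A_k)$ and $e(A_{k+1})$ are known. By
\eqref{eq:read} we can find $n_k$, $n_{k+1}$ and $Y(k)$. Steps $k$ and
$k+1$ of \eqref{eq:step} give
\[
 n_k>\ell(A_{k+2}),\qquad n_{k+1}>t(A_{k+2},n_k),
\]
and $A_{k+2}\res n_k=X_{k+2}\res n_k$ because $n_k<n_{k+2}$. So, by
\eqref{eq:identify},
\[
 e(A_{k+2})\text{ is the least index that prints }X_{k+2}\res n_k
 \text{ in time }n_{k+1}.
\]
The oracle finds this index by testing $e=0,1,2,\ldots$ in turn. The
recursion therefore continues, and it outputs every bit of $Y$.
\end{proof}

\begin{corollary}[Lutz--Siskind {\cite[Corollary~4.5]{LS}}]
\label{cor:cofinal}
Suppose that $I\subseteq\Cantor$ has a nonempty perfect subset and that
each countable subset of $I$ has an upper bound in $I$. Then each real is
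computable from a member of $I$.
\end{corollary}

\begin{proof}
Let $P\subseteq I$ be nonempty and perfect. Take $B\subseteq P$ from
Lemma~\ref{lem:two-sided} and an upper bound $C\in I$ for $B$. Given $Y$,
the reals $X_0,X_1,X_2$ of Theorem~\ref{thm:three} lie in $P$, since $P$
is closed. An upper bound in $I$ for $\{C,X_0,X_1,X_2\}$ computes $Y$.
\end{proof}

\begin{remark}[The choice of $B$]
The four-point theorem of Lutz and Siskind allows any countable dense
subset of $P$, whereas Theorem~\ref{thm:three} asks for a two-sided set.
This restriction corresponds to the exclusion of eventually constant
branches in \cite{GS}. It costs nothing here, because $B$ is chosen
before $C$.
\end{remark}

\section{Two generic reals and the proof of the main theorem}
\label{sec:main-proof}

Let $+$ denote bitwise addition modulo $2$. For a string $\sigma$, let
$[\sigma]$ be the set of reals extending $\sigma$, and write $\sigma+Y$
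for the string $\sigma+(Y\res|\sigma|)$.

\begin{lemma}[Sums of two generic reals]\label{lem:sum}
Let $g:G\to\Cantor$ be continuous, where $G\subseteq\Cantor$ is a
comeager $G_\delta$ set. There is a real $K$ such that each $Y\geT K$ can
be written as $Y=Z_0+Z_1$, with $Z_0,Z_1\in G$ and $g(Z_0),g(Z_1)\leT Y$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_nO_n$ with each $O_n$ open. Let $K$ code the set of
triples $(n,\sigma,i)$ such that $[\sigma]\subseteq O_n$ and $g(Z)(n)=i$
for all $Z\in G\cap[\sigma]$. Call $\sigma$ \emph{$n$-good} if
$(n,\sigma,0)$ or $(n,\sigma,1)$ is such a triple. Extensions of $n$-good
strings are $n$-good. By continuity, each member of $G$ has an $n$-good
initial segment. Since $G$ is dense, each string has an $n$-good
extension.

Let $Y\geT K$. Each string has a proper extension $\sigma$ such that
$\sigma$ and $\sigma+Y$ are both $n$-good: extend it properly to an
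$n$-good $\rho$, extend $\rho+Y$ to an $n$-good $\tau$, and put
$\sigma=\tau+Y$. By searching, $Y$ therefore computes strings
$\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ such that $\sigma_n$ and
$\sigma_n+Y$ are $n$-good. Put $Z_0=\bigcup_n\sigma_n$ and $Z_1=Z_0+Y$.
Both lie in every $O_n$, and hence in $G$. The bits $g(Z_0)(n)$ and
$g(Z_1)(n)$ can be read from $K$ at $(n,\sigma_n)$ and $(n,\sigma_n+Y)$,
so $Y$ computes $g(Z_0)$ and $g(Z_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:range}(ii), the set $I_\varphi$ is uncountable, so by
$\PSP$ it has a nonempty perfect subset. It is closed downward under
$\leT$, so Lemma~\ref{lem:range}(i) and Corollary~\ref{cor:cofinal} give
$I_\varphi=\Cantor$. This is (ii).

Thus for each real $Z$ there is $U$ with $Z\leT\varphi(U)$. By $\CU$,
there are a comeager $G_\delta$ set $G$ and a continuous
$g:G\to\Cantor$ with
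\[
 Z\leT\varphi(g(Z))\qquad(Z\in G).
\]
Take $K$ from Lemma~\ref{lem:sum}. Given $Y\geT K$, write $Y=Z_0+Z_1$ as
in that lemma. Order preservation yields
\[
 Z_j\leT\varphi(g(Z_j))\leT\varphi(Y)\qquad(j=0,1),
\]
and so $Y=Z_0+Z_1\leT\varphi(Y)$. This is (iv), with
$\mathbf b=\degT{K}$.

Put $\mathbf k=\mathbf b$. Then (i) follows at once from (iv). If
$\mathbf a\geT\mathbf k$ and $\varphi(\mathbf a\vee\degT{X})=\mathbf v$,
then (iv) gives $X\leT\mathbf a\vee\degT{X}\leT\mathbf v$. Only countably
many reals are computable from $\mathbf v$, which proves (iii).
\end{proof}

\begin{remark}[Use of the hypotheses]
Each principle is invoked at one place: $\ACR$ in
Lemma~\ref{lem:range}(i), $\PSP$ to find a perfect subset of $I_\varphi$,
and $\CU$ to obtain $g$. We never choose representatives for all the
values of $\varphi$.
\end{remark}

\section{Determinacy and the Solovay model}\label{sec:applications}

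The applications are deduced exactly as in \cite{Yu}.

\begin{corollary}[\cite{LS,Yu}]\label{cor:applications}
Under $\ZF+\mathsf{AD}+\DCR$, and also in Solovay's choiceless model,
each order-preserving map of $\DT$ is constant on a cone or above the
identity on a cone.
\end{corollary}

\begin{proof}
The principles $\ACR$, $\PSP$ and $\CU$ hold in both settings; see
\cite[Section~5]{Yu} and, for the model, \cite[Theorem~1]{Solovay}. So
Theorem~\ref{thm:main} applies.
\end{proof}

A function on the reals that preserves $\leT$ induces an order-preserving
map of $\DT$, so the corollary contains the Lutz--Siskind theorem in its
original form. The case of the Solovay model is the upper bound in Yu's
equiconsistency of the dichotomy with an inaccessible cardinal. His lower
bound \cite[Section~6]{Yu} is a separate argument that does not use
Theorem~\ref{thm:main}.

\end{document}
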